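\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tw}{\mathbb{T}_\omega}
\newcommand{\supp}{\operatorname{supp}}

\title{Infinite systems of tropical inequalities are equivalent to mean payoff games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akian, Gaubert and Guterman proved that the support of a tropical polyhedral cone is the set of winning states of a mean payoff game. We remove the assumption that there are finitely many inequalities. The statement then fails over the reals, but it holds for every system once a single infinitely large scalar is adjoined. In dimension $n$, at most $n$ inequalities determine the winning states. We also make the correspondence effective. From a separation oracle, which discloses one violated inequality at a time, a solution of maximal support and the winning states are computed in time $n^{O(\log n)}$ times a polynomial in the bit size. The answer is exact for integer coefficients, and has any prescribed precision for real ones.
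\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problems and the main results}
Let $\T=\R\cup\{-\infty\}$ and $[n]=\{1,\dots,n\}$. Consider a system $Ax\le Bx$ of tropical inequalities,
\begin{equation}\label{sys}
\max_{j\in[n]}(A_{ij}+x_j)\le\max_{s\in[n]}(B_{is}+x_s),\qquad i\in I,
\end{equation}
with coefficients in $\T$ and an \emph{arbitrary} set $I$ of rows. It defines a game on the columns. From state $j$, Player Min picks a row $i$ with $A_{ij}$ finite. Player Max then picks the next state $s$, with $B_{is}$ finite, and receives the \emph{payment} $B_{is}-A_{ij}$. A state is \emph{winning} if the value of the long run average payment from that state is nonnegative. We study two questions.

\begin{problem}[What do the winning states mean geometrically?]\label{pb1}
Describe the winning states in terms of the solutions of~\eqref{sys}.
\end{problem}

\begin{problem}[Can they be found without listing the inequalities?]\label{pb2}
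Compute the winning states, and a solution with as many finite entries as possible, from a \emph{separation oracle}. Given $x$, such an oracle either accepts $x$ as a solution, or returns a row $i$ and a column $h$ with $A_{ih}+x_h>\max_s(B_{is}+x_s)$.
\end{problem}

For finite $I$, Problem~\ref{pb1} is settled by the main theorem of Akian, Gaubert and Guterman~\cite[Theorem~3.2]{AGG}: state $j$ is winning if and only if some solution has $x_j\ne-\infty$. For infinite $I$, they only characterize the existence of at least one winning state~\cite[Theorem~3.1]{AGG}. The statement for individual states is in fact false for infinite systems (Example~\ref{ex}).

We repair it by enlarging the set of scalars. Let $\Tw$ consist of $-\infty$ and the expressions $\alpha\omega+u$, with $\alpha\in\Z$ and $u\in\R$. They are added termwise and ordered lexicographically, so that $\omega$ exceeds every real number.

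\begin{theorem}\label{thA}
Let $I$ be arbitrary, and suppose that each player always has a move. Then the game has a value $v_j\in\T$ at every state $j$, the same for the lower and for the upper limit of the average payment. Max has a positional strategy which is optimal from all states. The following are equivalent:
\begin{enumerate}
\item $v_j\ge0$;
\item the system~\eqref{sys} has a solution $z\in\Tw^n$ with $z_j\ne-\infty$;
\item every finite subsystem has a solution $x\in\T^n$ with $x_j\ne-\infty$;
\item every subsystem with at most $n$ rows has such a solution.
\end{enumerate}
\end{theorem}

If the payments are bounded below, then $\omega$ can be eliminated, and the theorem of~\cite{AGG} holds as originally stated (Corollary~\ref{cor-bounded}). Our second result concerns Problem~\ref{pb2}. Throughout, an oracle call has unit cost, and $n\ge2$ in the complexity bounds.

\begin{theorem}\label{thB}
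Suppose in addition that all payments are at least $-C$, where $C$ is a given positive integer, and that the system is accessible only through a separation oracle.
\begin{enumerate}
\item If the finite coefficients are integers, a deterministic algorithm computes a solution whose finite entries are exactly the winning states. It makes $n^{O(\log n)}\log(2C)$ oracle calls and $n^{O(\log n)}(\log 2C)^{O(1)}$ bit operations.
\item For real coefficients and $\varepsilon=2^{-b}$, $b\in\mathbb N$, it computes a solution $x$ such that
\[
v_j\ge\varepsilon\implies x_j\ne-\infty\implies v_j\ge0,
\]
within the same bounds with $C$ replaced by $C/\varepsilon$.
\end{enumerate}
\end{theorem}

Corollary~\ref{cor-omega} gives a version for unbounded payments. The number of calls is linear in the bit size, which is optimal. The dependence on $n$ is quasi-polynomial. We have not been able to make it polynomial, as it is in the classical theorem of Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS}.

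\subsection{Motivation}
Every closed tropical cone is the solution set of a system~\eqref{sys}, and the dynamic programming operators of stochastic games with $n$ states are represented by such systems; see~\cite[\S2]{AGG}. Thus finiteness of $I$ is a real restriction. A result about individual states is what one needs to pass from cones to affine convex sets, since the latter are nonempty exactly when the homogenizing coordinate can be finite.

In classical convexity, large or infinite systems are handled through separation oracles. In the tropical setting such an oracle is weaker than access to the dynamic programming operator $f$ of the game. For instance, if the system contains the row $x_1\le x_1-1$, the oracle may return this row at every finite vector, and its answers at those vectors say nothing about $f_2,\dots,f_n$.

\subsection{Discussion of the results}
The correspondence of~\cite{AGG} was extended to semilinear cones and finite stochastic games by Allamigeon, Gaubert and Skomra~\cite{AGS} and by Bodirsky and Mamino~\cite{BM}. The gap between supports and states of nonnegative expected value, which underlies Example~\ref{ex}, already appears in that setting. Nonstandard scalars are used in~\cite{BM}. Theorem~\ref{thA} needs no semilinearity, compactness or boundedness.

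Its proof applies Nussbaum's Collatz--Wielandt theorem~\cite{Nus} repeatedly, removing one winning region at a time as in Zielonka's decomposition~\cite{Zie}. Ohlmann and Skrzypczak~\cite{OS} proved positionality for a strict mean payoff objective on arbitrary graphs. Here, finiteness of the set of columns lets us treat the non-strict threshold and both limits. Condition~(4) is akin to the tropical Helly theorem~\cite{GM}.

The algorithmic situation changed in 2026. Finite mean payoff games were solved in quasi-polynomial time~\cite{OAI}, and so were fixed point problems for sup-norm contractions~\cite{SF}. Both were then solved in polynomial time by OpenAI's search for ``extremal prices'', for which we rely on the accounts of Fearnley~\cite{Fea}, Comin~\cite{Com} and Asadi et al.~\cite{ACIT}. For an explicitly listed system, these polynomial algorithms are better than Theorem~\ref{thB}. However, they need the sign of $f_j(x)-x_j$ for \emph{every} $j$ at each query, and a separation oracle does not supply this. With a single cut per query, the methods we know of are value iteration, which is pseudo-polynomial, and the centerpoint methods of Chen, Li and Yannakakis~\cite{CLY} and of Feodorov and Haslebacher~\cite{FH}, which make few queries but take exponential time. The subexponential algorithm of~\cite{FH} again evaluates the map.

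We borrow three ideas. From the extremal price search we take a recursion of logarithmic depth, in which queries minimize a convex function built from weighted bids on a few coordinates. The splitting of weighted hypotheses after partial feedback is a device from online learning, see Auer and Long~\cite{AL}. Coefficients are shortened by the method of Frank and Tardos~\cite{FT}. The new step is Lemma~\ref{lem-double}, a one-sided amplification which needs only one column per query.

\section{Preliminary results}

\subsection{The game attached to a system}
Put $I_j=\{i: A_{ij}\ne-\infty\}$ and $\Gamma(i)=\{s: B_{is}\ne-\infty\}$. Whenever we speak of the game we assume, as in~\cite{AGG}, that these sets are nonempty. Statements which concern only solutions do not need this assumption.

A play is a sequence $j_0,i_0,j_1,i_1,\dots$ with $i_t\in I_{j_t}$ and $j_{t+1}\in\Gamma(i_t)$. Its payments are $r_t=B_{i_tj_{t+1}}-A_{i_tj_t}$. Its \emph{lower} and \emph{upper payoffs} are the lower and upper limits of $(r_0+\dots+r_{N-1})/N$. A positional strategy of Min chooses a row as a function of the current column, and one of Max chooses a column as a function of the current row. The value of the game in $N$ turns is $f^N(0)$, where
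\[
f_j(x)=\inf_{i\in I_j}\Bigl(-A_{ij}+\max_s(B_{is}+x_s)\Bigr).
\]
For $x\in\T^n$, the system~\eqref{sys} is equivalent to $x\le f(x)$. We write $\chi(f)=\lim_N f^N(0)/N$ when this limit exists.

The \emph{support} of a vector is the set of indices of its entries different from $-\infty$. For $F\subset I$, let $S(F)$ be the union of the supports of the vectors of $\T^n$ which satisfy the rows in $F$.

\subsection{An alternative for subsets of columns}
We use the following consequence of~\cite[Theorem~3.1]{Nus}, see~\cite[Lemma~2.8]{AGG}.

\begin{theorem}\label{th-cw}
Let $g:\T^n\to\T^n$ be continuous and order preserving, with $g(\lambda+x)=\lambda+g(x)$ for all scalars $\lambda$. Then either $u\le g(u)$ for some $u\not\equiv-\infty$, or there is $w\in\R^n$ with $g_j(w)<w_j$ for all $j$.
\end{theorem}

For $U\subset[n]$, let $I[U]=\{i:\Gamma(i)\subset U\}$.

\begin{lemma}\label{lem-alt}
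For every nonempty $U\subset[n]$, one of the following holds.
\begin{enumerate}
\item[(a)] There is $u\in\T^U$, $u\not\equiv-\infty$, such that $\max_{j\in U}(A_{ij}+u_j)\le\max_{s\in U}(B_{is}+u_s)$ for all $i\in I[U]$.
\item[(b)] There are $w\in\R^U$, $\delta>0$, and rows $\pi(j)\in I_j\cap I[U]$ for $j\in U$, such that
\begin{equation}\label{e-min}
B_{\pi(j)s}-A_{\pi(j)j}\le w_j-w_s-\delta,\qquad j,s\in U.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails. Each inequality in (a) defines a closed subset of the compact set $\{u\in[-\infty,0]^U:\max u=0\}$. Hence some finite set $F\subset I[U]$ of these inequalities has no solution other than $-\infty$. The set $F$ meets $I_j$ for each $j\in U$, since otherwise a vector with support $\{j\}$ would be a solution. Apply Theorem~\ref{th-cw} to
\[
g_j(u)=\min_{i\in F\cap I_j}\Bigl(-A_{ij}+\max_{s\in U}(B_{is}+u_s)\Bigr),\qquad j\in U.
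\]
Its first case is excluded. Take $w$ from the second, and let $\pi(j)$ attain the minimum in $g_j(w)$.
\end{proof}

\subsection{Closing the gaps of a solution}

\begin{lemma}\label{lem-gap}
Let $C\ge0$, and suppose that $B_{is}-A_{ij}\ge-C$ whenever both terms are finite. For every solution $z\in\Tw^n$, there is a solution $x\in\T^n$ with the same support and with finite entries in $[0,nC]$. If the finite coefficients are integers, these entries can be taken to be integers.
\end{lemma}

\begin{proof}
Sort the entries of $z$ on its support. Move the least one to $0$, and replace each gap $g$ between consecutive entries by the real number $\min(g,C)$. Call the result $x$. Suppose that $z_j\le r+z_s$, where $j,s\in\supp z$ and $r\ge-C$ is real. If $z_s\ge z_j$, then $x_s-x_j\ge\min(z_s-z_j,C)\ge-r$. Otherwise $x_j-x_s\le z_j-z_s\le r$. So $x_j\le r+x_s$ in both cases, and $x$ is a solution. When $r$ is an integer, this inequality survives rounding $x$ down.
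\end{proof}

\section{The correspondence for arbitrary systems}

\subsection{A decomposition of the columns}

\begin{proposition}\label{prop-dec}
For every system~\eqref{sys}, there is a partition $[n]=W\cup U$, with possibly empty parts, such that:
\begin{enumerate}
\item $W$ is the support of a solution $z\in\Tw^n$ whose coefficients of $\omega$ lie in $\{0,\dots,n-1\}$;
\item $U$ satisfies condition \textup{(b)} of Lemma~\ref{lem-alt};
\item every vector of $\Tw^n$ which satisfies the rows in $\pi(U)$ has its support in $W$;
\item $W\subset S(F)$ for every finite $F\subset I$, with equality for $F=\pi(U)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $U_1=[n]$. As long as $U_q$ is nonempty and satisfies (a), choose a corresponding vector $u^q$, let $D_q$ be its support, and set $U_{q+1}=U_q\setminus D_q$. After at most $n$ steps we reach a set $U$ which is empty or satisfies (b). Let $W$ be the union of the $D_q$. Define $z_j=(n-q)\omega+u^q_j$ for $j\in D_q$, and $z_j=-\infty$ for $j\in U$.

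Let $j\in D_q$ and $i\in I_j$. If $\Gamma(i)\not\subset U_q$, then $\Gamma(i)$ contains some $s\in D_{q'}$ with $q'<q$, and $A_{ij}+z_j<B_{is}+z_s$. If $\Gamma(i)\subset U_q$, then (a) gives $s\in D_q$ with $A_{ij}+z_j\le B_{is}+z_s$. So $z$ is a solution. This proves (1) and (2).

If the support of $x\in\Tw^n$ meets $U$, choose $j\in U$ maximizing $x_j-w_j$. By~\eqref{e-min}, and since $\Gamma(\pi(j))\subset U$, the vector $x$ violates the row $\pi(j)$. This proves (3). Finally, finitely many inequalities satisfied by $z$ remain true when $\omega$ is replaced by a large real number. Together with (3), this gives (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
For $\lambda\in\R$, let $W_\lambda,U_\lambda,z^\lambda,\pi^\lambda$ be given by Proposition~\ref{prop-dec} for the system $\lambda+Ax\le Bx$.

Start in $W_\lambda$, and let Max answer each row $i$ by a column $s$ maximizing $B_{is}+z^\lambda_s$. Then
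\begin{equation}\label{e-max}
\lambda+z^\lambda_{j_t}\le r_t+z^\lambda_{j_{t+1}}
\end{equation}
for all $t$. The play stays in $W_\lambda$. The coefficient of $\omega$ in $z^\lambda_{j_t}$ is nondecreasing, hence eventually constant. From then on, \eqref{e-max} is a telescoping inequality between real numbers, so the lower payoff is at least $\lambda$.

Start in $U_\lambda$, and let Min follow $\pi^\lambda$. The play stays in $U_\lambda$. Summing~\eqref{e-min} shows that the upper payoff is at most $\lambda-\delta$, for some $\delta>0$ which depends only on $\lambda$.

Put $v_j=\sup\{\lambda: j\in W_\lambda\}$. We have $v_j<+\infty$, because a positional strategy of Min allows only finitely many payments. The two guarantees above show that $v_j$ is the value for both payoffs. They also show that $j\in U_\lambda$ implies $v_j\le\lambda-\delta$. Hence
\begin{equation}\label{e-level}
W_\lambda=\{j: v_j\ge\lambda\}.
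\end{equation}
For $\lambda=0$, Proposition~\ref{prop-dec} now gives the equivalence of (1)--(4), since $|\pi(U)|\le n$.

It remains to find one optimal strategy for all states. For a row $i$, put $\lambda(i)=\max_{s\in\Gamma(i)}v_s$. If $\lambda(i)$ is finite, let Max choose $s$ maximizing $B_{is}+z_s^{\lambda(i)}$; then $v_s=\lambda(i)$ by~\eqref{e-level}. Otherwise let him make any move. If $v_j$ is finite and $i\in I_j$, then $\Gamma(i)$ meets $W_{v_j}$, so $\lambda(i)\ge v_j$. Thus, when $v_{j_0}$ is finite, the sequence $v_{j_t}$ is nondecreasing, and eventually equal to some $\lambda\ge v_{j_0}$. From that time on, \eqref{e-max} holds, and the lower payoff is at least $\lambda$.
\end{proof}

\subsection{Real solutions and finite horizon values}
In~\cite{AGG}, a state is called winning when $\chi_j(f)$ exists and is nonnegative. For finite systems this agrees with our definition. In general, the two notions compare as follows.

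\begin{corollary}\label{cor-bounded}
For every state $j$, we have $\limsup_N f^N_j(0)/N\le v_j$. If the payments are bounded below, then $\chi(f)$ exists and equals $v$, and
\[
S(I)=\{j:\chi_j(f)\ge0\}.
\]
\end{corollary}

\begin{proof}
Let $\lambda>v_j$, so that $j\in U_\lambda$, and let $w$ be the vector attached to $U_\lambda$. Induction with~\eqref{e-min} gives $f^N_s(0)\le N\lambda+w_s-\min w$ for all $s\in U_\lambda$. The first claim follows.

If the payments are bounded below, then $v$ is finite. By Lemma~\ref{lem-gap}, each $W_\lambda$ is the support of some $x\in\T^n$ with $\lambda+x\le f(x)$. Taking $\lambda=v_j$ gives $f_j^N(0)\ge Nv_j+x_j-\max x$, so $\chi_j(f)=v_j$. Taking $\lambda=0$ gives $W_0\subset S(I)$. The reverse inclusion follows from Theorem~\ref{thA}.
\end{proof}

\begin{example}\label{ex}
Let $a\ge0>b$, and consider the rows
\[
x_1\le a+x_1,\qquad x_3\le b+x_3,\qquad x_2\le\max(x_1+\theta,\,x_3-\theta)\quad(\theta\in\R).
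\]
Here $f(x)=(a+x_1,\,(x_1+x_3)/2,\,b+x_3)$ and $S(I)=\{1\}$. State $2$ is winning, because Max can move to state $1$. The corresponding solution is $(\omega,0,-\infty)$. So $\Tw$ cannot be replaced by $\T$ in Theorem~\ref{thA}.

Moreover, $\chi_2(f)=(a+b)/2$ can have either sign, while the solution set of each row does not depend on $a$ and $b$. Therefore, for infinite systems, no condition on the family of half-spaces alone can characterize the sign of $\chi_j(f)$. This is why Theorem~\ref{thA} is stated for the value of the infinite game.
\end{example}

The number $n$ in Theorem~\ref{thA}(4) is optimal, as the rows $x_j\le x_{j+1}-1$, with indices modulo $n$, show.

\begin{corollary}
Let $Q\subset\T^n$ be defined by any family of affine tropical inequalities. Homogenize it by a variable $x_{n+1}$, and suppose that both players can always move. State $n+1$ is winning if and only if every subfamily of at most $n+1$ inequalities has a solution. If the payments are bounded below, or if the family contains bounds $x_j\le\rho$ for all $j\in[n]$, this is equivalent to $Q\ne\emptyset$.
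\end{corollary}

\begin{proof}
Apply Theorem~\ref{thA} in dimension $n+1$. For the last claim, use Corollary~\ref{cor-bounded} in the first case and the compactness of $[-\infty,\rho]^n$ in the second.
\end{proof}

\section{Finding the winning states with a separation oracle}

\subsection{A search problem}
Suppose that the oracle rejects $x$ with a row $i$ and a column $h$. Then $h\in\supp x$, and every vector $a$ which satisfies row $i$ has the following property:
\begin{equation}\label{e-cut}
h\in\supp a\subset\supp x\implies a_s-x_s>a_h-x_h\ \text{ for some } s\in\supp a.
\end{equation}
Indeed, $A_{ih}+a_h\le B_{is}+a_s$ for some $s$, while $A_{ih}+x_h>B_{is}+x_s$.

The algorithm uses nothing else. So let an \emph{oracle} be any device which, given $x\in(\Z\cup\{-\infty\})^n$, either accepts $x$ or names a column $h\in\supp x$. Fix an integer $R\ge1$. Call a vector $a\in\{-\infty,0,1,\dots,R\}^n$ \emph{admissible} if it satisfies~\eqref{e-cut} for every answer given during the run. Admissibility is used only in the analysis.

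\begin{theorem}\label{th-search}
For every oracle, a deterministic algorithm finds an accepted vector whose support contains the support of every admissible vector. It makes $n^{O(\log n)}\log(2R)$ calls and $n^{O(\log n)}(\log 2R)^{O(1)}$ bit operations.
\end{theorem}

Call a column \emph{void} if it lies in the support of no admissible vector. A \emph{step} is a procedure which queries only finite vectors, and ends with an acceptance or with a void column. It suffices to carry out a step within the stated bounds. Indeed, we then fix the void coordinate to $-\infty$ and start again in dimension one less. After at most $n$ steps, either a vector has been accepted or all coordinates are $-\infty$, and the latter vector must be accepted. Since an acceptance ends the whole computation, we describe only what happens when queries are rejected.

\begin{definition}
A column $j$ \emph{has depth $m$} at $y\in\Z^n$ if, for every admissible $a$ with $a_j\ne-\infty$, at least $m$ columns $s$ satisfy $a_s-y_s>a_j-y_j$.
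\end{definition}

The oracle provides columns of depth $1$, and a column of depth $n$ is void.

\subsection{Doubling the depth}
Put $L=\lceil\log_2(4nR)\rceil$. Let $k$ be the least positive integer such that
\[
H:=4n^2(k+1)^4L\le2^k.
\]
Then $k=O(\log(nL))$.

\begin{lemma}\label{lem-double}
Let $m\ge1$ and $y\in\Z^n$, with $\Delta:=R+\max y-\min y\le nR$. Suppose that a procedure returns, for any $p\in\{0,\dots,\Delta\}^n$, a column of depth $m$ at $y+p$. Then a column of depth $2m$ at $y$ can be found with at most $H$ calls to this procedure and $2^{O(k^2)}$ other bit operations.
\end{lemma}

The idea is that if $j$ does not have depth $2m$, then $k$ coordinates of an admissible vector suffice to explain all the answers. For each $j$, we maintain all such explanations, and we choose the queries so that some $j$ runs out of them.

\begin{proof}
\emph{Cells and bids.} We add an index $0$, and always set $p_0=0$. For $K\subset[n]$, write $K_0=K\cup\{0\}$. A \emph{cell} consists of a set $K$ with $|K|\le k$, a nonempty set $Z\subset\Z^{K_0}$, and an integer $g\ge0$, its \emph{generation}. The set $Z$ is defined by $\zeta_0=0$ and by integer bounds on differences $\zeta_s-\zeta_t$. The \emph{weight} of the cell is $(2k)^{-g}$.

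For each $j\in[n]$ we keep a family $\mathcal E_j$ of cells, of total weight $M_j$. Initially it has one cell of generation $0$ for each $K$, defined by $0\le\zeta_s\le\Delta$ for $s\in K$. Thus $M_j\le(n+1)^k$ at the start.

For a given cell, put $\kappa=|K_0|$, and for $s,t\in K_0$ define
\[
u_{st}=\max_{\zeta\in Z}(\zeta_s-\zeta_t),\qquad
d_{st}=u_{st}+u_{ts},\qquad
c_s=\frac1\kappa\sum_{t\in K_0}u_{st},\qquad
b_s=\lfloor c_s\rfloor-\lfloor c_0\rfloor .
\]
We call the $d_{st}$ the \emph{widths} of the cell, and the $b_s$ its \emph{bids}. By the triangle inequality, $-u_{ts}\le u_{sq}-u_{tq}\le u_{st}$ for all $q\in K_0$, with equality on the right for $q=t$. Averaging over $q$ gives $-u_{ts}+d_{st}/\kappa\le c_s-c_t\le u_{st}$. Hence $b_0=0$, $b_s\le\Delta$, and
\begin{equation}\label{e-bid}
b_s-b_t+1>-u_{ts}+d_{st}/\kappa .
\end{equation}

\emph{Splitting.} Given an integer vector $p$, say that a cell \emph{prefers} $t\in K_0$ if $t$ maximizes $b_t-p_t$; ties are allowed. To \emph{split} such a cell \emph{at $t$}, first discard the points $\zeta\in Z$ for which no $s\in K_0$ satisfies
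\begin{equation}\label{e-split}
\zeta_s-p_s>\zeta_t-p_t .
\end{equation}
Then partition the remaining points according to the least $s$ satisfying~\eqref{e-split}. The nonempty parts replace the cell, and have generation $g+1$. There are at most $k$ of them, so at least half of the weight is lost.

On the part belonging to $s$, we have $\zeta_s-\zeta_t\ge p_s-p_t+1\ge b_s-b_t+1$. By~\eqref{e-bid}, the new width of the pair $\{s,t\}$ is strictly less than $(1-1/\kappa)d_{st}$. In particular, $d_{st}\ge1$. Widths never increase, and they start at no more than $2\Delta$. So along a line of descent, a given pair is shrunk in this way at most $1+\kappa\ln(2\Delta)\le\kappa L$ times. Therefore every generation is at most
\[
G:=(k+1)^3L .
\]

\emph{One round.} If some family $\mathcal E_j$ is empty, we stop and return $j$. Otherwise, for $e\in\mathcal E_j$, let $w_e$ be the weight of $e$ divided by $M_j$. Choose an integer vector $p\ge0$ minimizing
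\[
\Phi(p)=\frac1{2n}\sum_{s\in[n]}p_s+\sum_e w_e\max_{s\in K^e_0}(b^e_s-p_s),
\]
where $e$ runs over the cells of all families. As bids and prices are integers, comparing $p$ with two of its neighbours gives the following facts.
\begin{enumerate}
\item[(P1)] If $p_h>0$, the cells which prefer $h$ have total $w$-weight at least $1/(2n)$. Indeed, lowering $p_h$ by one changes $\Phi$ by this weight minus $1/(2n)$.
\item[(P2)] The cells which do not prefer $0$ have total $w$-weight at most $1/2$. Indeed, raising all of $p_1,\dots,p_n$ by one changes $\Phi$ by $1/2$ minus this weight.
\end{enumerate}
All bids are at most $\Delta$, so (P1) implies $p_h\le\Delta$ for every $h$. We call the procedure with $p$, and obtain a column $h$.
\begin{itemize}
\item If $p_h>0$, we split at $h$ every cell, in every family, which prefers $h$.
\item If $p_h=0$, we split at $0$ every cell of $\mathcal E_h$ which prefers $0$.
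\end{itemize}

\emph{Termination.} By (P1) and (P2), the cells split in a round have total $w$-weight at least $1/(2n)$. So the round multiplies $\prod_jM_j$ by at most $e^{-1/(4n)}$. A nonempty family has $M_j\ge(2k)^{-G}$. If all families were nonempty after $H$ rounds, we would get
\[
H\le4n^2\bigl(k\ln(n+1)+G\ln(2k)\bigr)\le4n^2kL\bigl(1+(k+1)^3\bigr)<H .
\]
So there are at most $H$ rounds.

\emph{Correctness.} Suppose that $j$ does not have depth $2m$ at $y$. We show that $\mathcal E_j$ never becomes empty. There is an admissible $a$, with $a_j$ finite, such that the numbers
\[
\zeta_s=(a_s-y_s)-(a_j-y_j),\qquad s\in[n],
\]
are positive on a set $V$ of fewer than $2m$ columns. We have $\zeta_j=0$ and $\zeta_s\le\Delta$. Put $\zeta_0=0$.

Call a round, with price $p$ and answer $h$, \emph{critical} if $\zeta_h-p_h\ge0$. In such a round $a_h$ is finite. Since $h$ has depth $m$ at $y+p$, at least $m$ columns $s$ satisfy
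\begin{equation}\label{e-wit}
\zeta_s-p_s>\zeta_h-p_h\ge0 .
\end{equation}
Call them the \emph{witnesses} of the round. As $p\ge0$, they lie in $V$, and they make up more than half of $V$. So in any nonempty set of critical rounds, some element of $V$ is a witness of more than half of the rounds. There are at most $2^k$ rounds. Choosing greedily, we obtain a set $K\subset V$, with $|K|\le k$, which contains a witness of every critical round.

The restriction of $\zeta$ to $K_0$ lies in an initial cell of $\mathcal E_j$. We check that no split discards it.
\begin{itemize}
\item Suppose its cell is split at $h\in K$. If the round is critical, a witness in $K$ satisfies~\eqref{e-split}. If not, $s=0$ does.
\item Suppose its cell is split at $0$. Then $h=j$ and $p_j=0$, so the round is critical. By~\eqref{e-wit}, a witness in $K$ satisfies~\eqref{e-split} with $t=0$.
\end{itemize}
Hence $\mathcal E_j$ stays nonempty, and $j$ is not returned.

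\emph{Running time.} Fix $j$ and $K$. Any two current cells of $\mathcal E_j$ with this set $K$ are separated by a hyperplane $\zeta_s-\zeta_t=p_s-p_t+\frac12$ used in an earlier split. Each round contributes at most $k$ such hyperplanes, and $kH$ hyperplanes cut $\R^K$ into at most $(kH+1)^k$ regions. So there are never more than $n(n+1)^k(kH+1)^k=2^{O(k^2)}$ cells.

Emptiness of a part, and the numbers $u_{st}$, are computed by shortest paths. To minimize $\Phi$, we minimize $\frac1{2n}\sum_s p_s+\sum_e w_e\xi_e$ subject to $p\ge0$, $\xi\ge0$, and $\xi_e+p_s\ge b^e_s$ for $s\in K^e$. The constraint matrix is the incidence matrix of a bipartite graph, so it is totally unimodular. An optimal vertex is therefore integral, and it can be found in polynomial time~\cite{GLS}. The input numbers have length polynomial in $k$ and $L\le2^k$.
\end{proof}

\begin{proposition}\label{prop-step}
A step can be carried out with $2^{O(\log^2(nL))}$ oracle calls and bit operations.
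\end{proposition}

\begin{proof}
Let $D=\lceil\log_2n\rceil\le k$. Apply Lemma~\ref{lem-double} recursively, on $D$ levels, to obtain a column of depth $2^D\ge n$ at $y=0$. The oracle answers the calls of the last level. The number $\Delta$ equals $R$ on the first level and at most doubles from one level to the next. So it is at most $2^{D-1}R\le nR$ whenever the lemma is used. The total cost is $H^D2^{O(k^2)}=2^{O(k^2)}$.
\end{proof}

\subsection{Polynomial dependence on the bit size}
When $L$ is polynomial in $n$, the bound of Proposition~\ref{prop-step} is $n^{O(\log n)}$. We reduce the general case to this one by rounding the cuts. Proposition~\ref{prop-dec} will confine the rounding errors that matter to $n$ of them. We need the following result.

\begin{theorem}[Frank and Tardos~\cite{FT}]\label{th-ft}
Given $\theta\in\Z^d$ and $n\ge1$, one can compute in polynomial time a vector $\tilde\theta\in\Z^d$, of bit size polynomial in $d$ and $\log(n+1)$, such that $\langle\theta,c\rangle$ and $\langle\tilde\theta,c\rangle$ have the same sign for all $c\in\Z^d$ with $\|c\|_1\le n$.
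\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th-search}]
We describe a step. In dimension one, a single query suffices, so let $n\ge2$. For all $j,h,s\in[n]$ with $h\ne s$, we keep a function $\mu_{jhs}$ on $\{-R,\dots,R\}$, initially equal to $1$. Its \emph{mass} is the sum of its values. The step is divided into phases.

\emph{Thresholds.} At the start of a phase, choose for each pair $(h,s)$ a set $\Theta_{hs}\subset\{-R,\dots,R\}$ of at most $2n^3$ \emph{thresholds}. We require that an interval containing no threshold carry at most a fraction $1/(2n^2)$ of the mass of $\mu_{jhs}$, for every $j$. The quantiles of these $n$ functions will do.

Apply Theorem~\ref{th-ft} to the list of all thresholds, obtaining for each $\theta$ a number $\tilde\theta$ with $n^{O(1)}$ bits. A system of constraints $x_s-x_h\ge\theta$, with $\theta\in\Theta_{hs}$, is feasible if and only if no elementary cycle has a positive sum. So it is feasible if and only if the same system with the $\tilde\theta$ is feasible.

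\emph{Simulation.} Let $\tilde C\ge1$ be the maximum of $1$ and the $|\tilde\theta|$. Run the step of Proposition~\ref{prop-step} with range $n\tilde C$, answering each of its queries $\tilde y$ as follows. By shortest paths, compute $y\in\Z^n$ such that
\begin{equation}\label{e-lift}
\tilde y_s-\tilde y_h\ge\tilde\theta\implies y_s-y_h\ge\theta
\qquad\text{for all } h\ne s,\ \theta\in\Theta_{hs}.
\end{equation}
Query the true oracle at $y$, and pass on its answer $h$.

For $s\ne h$, let $\theta_s$ be the least element of $\Theta_{hs}$ which exceeds $y_s-y_h$. If there is none, put $\theta_s=\tilde\theta_s=+\infty$. Record the \emph{long row} and the \emph{short row}
\[
x_h\le\max_{s\ne h}(x_s-\theta_s),\qquad\qquad x_h\le\max_{s\ne h}(x_s-\tilde\theta_s),
\]
and the open intervals $J_s=(y_s-y_h,\theta_s)$. The interval $J_s$ contains no element of $\Theta_{hs}$. We note two facts.
\begin{enumerate}
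\item[(R1)] By~\eqref{e-lift}, $\tilde y$ violates the short row. So the simulated answers are those of a separation oracle for the short rows.
\item[(R2)] If an admissible vector $a$ violates the long row, then $a_h$ is finite, and by~\eqref{e-cut} there is $s\in\supp a$ with $a_s-a_h\in J_s$.
\end{enumerate}

The simulated step returns a column $j$; we say that the phase \emph{names} $j$. Let $F$ be the set of short rows recorded in the phase. If $j$ belonged to $S(F)$, then Lemma~\ref{lem-gap} and (R1) would give a vector with finite $j$th entry which is admissible for the simulated run. So $j\notin S(F)$.

\emph{Pruning.} Deleting rows one at a time, find a minimal $F'\subset F$ with $j\notin S(F')$. To compute the support of a subsystem, use at most $n$ steps of Proposition~\ref{prop-step} with range $n\tilde C$, the oracle being a scan of its rows. This is correct by Lemma~\ref{lem-gap}. Proposition~\ref{prop-dec}(4), applied to the system $F'$, shows that $|F'|\le n$.

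We claim that every admissible $a$ with $a_j\ne-\infty$ violates one of the long rows corresponding to $F'$. Suppose not. For each of these rows with $h\in\supp a$, choose $s\in\supp a$ with $a_s-a_h\ge\theta_s$. The same constraints with the $\tilde\theta_s$ have a solution in $\R^{\supp a}$. Extended by $-\infty$, it satisfies $F'$, which contradicts $j\notin S(F')$.

\emph{Update.} For each pair $(h,s)$, double $\mu_{jhs}$ on the union of the intervals $J_s$ recorded with the rows of $F'$ whose left side is $x_h$. This ends the phase.

At most $n^2$ intervals are involved. So the product $\Pi_j$, over all $(h,s)$, of the masses of the $\mu_{jhs}$ grows by a factor of at most $e^{1/2}$. On the other hand, let $a$ be admissible with $a_j\ne-\infty$. By the claim and (R2), the product
\[
\prod_{h\ne s\in\supp a}\mu_{jhs}(a_s-a_h)
\]
at least doubles. It starts at $1$, and it never exceeds $\Pi_j$. So if such an $a$ exists and $q$ phases have named $j$, then $2^q\le e^{q/2}(2R+1)^{n^2}$, which gives $q\le6n^2\lceil\log_2(2R+1)\rceil$.

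As soon as some column has been named more often than this, it is void, and the step ends. This takes $O(n^3\log(2R))$ phases, each with $n^{O(\log n)}$ oracle calls. The functions $\mu_{jhs}$ are stored as step functions, whose size is polynomial in $n$ and $\log(2R)$. The bound on the running time follows.
\end{proof}

\subsection{Back to the game}

\begin{proof}[Proof of Theorem~\ref{thB}]
(1) Apply Theorem~\ref{th-search} with $R=nC$. Let $x$ be the accepted vector, and let $F$ be the finite set of rows returned by the oracle. By Lemma~\ref{lem-gap} and~\eqref{e-cut}, every solution of $F$ has the same support as an admissible vector. With Theorem~\ref{thA}, this gives
\[
S(F)\subset\supp x\subset S(I)\subset\{j:v_j\ge0\}\subset S(F).
\]

(2) Dividing the coefficients by $\varepsilon$, we may assume that $\varepsilon=1$. By~\eqref{e-level} and Lemma~\ref{lem-gap}, the set $\{j:v_j\ge1\}$ is the support of a vector $a$ with $1+Aa\le Ba$ and with finite entries in $[0,n(C+1)]$. Rounded down, $a$ satisfies~\eqref{sys}, so it is admissible for $R=n(C+1)$. Theorem~\ref{th-search} gives the first implication, and Theorem~\ref{thA} the second.
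\end{proof}

In both cases Max wins from $\supp x$ by maximizing $B_{is}+x_s$. In case (1), the rows seen by the algorithm form a finite system with the same support as the whole system.

When the payments are unbounded, the oracle must accept queries with entries in $\Tw$, and the cost depends on the size of a solution.

\begin{corollary}\label{cor-omega}
Let the payments be arbitrary, and let $\varepsilon=2^{-b}$. Suppose that $\{j:v_j\ge\varepsilon\}$ is the support of a solution of $\varepsilon+Az\le Bz$ with entries $\alpha_j\omega+u_j$, where $0\le\alpha_j<n$ and $0\le u_j\le\varepsilon R$; this holds for every large enough integer $R$. Given $R$ and a separation oracle on $\Tw^n$, one can compute, within the bounds of Theorem~\ref{th-search}, a solution in $\Tw^n$ whose support contains $\{j:v_j\ge\varepsilon\}$ and consists of winning states.
\end{corollary}

\begin{proof}
The existence of $R$ follows from Proposition~\ref{prop-dec} and~\eqref{e-level}. Again let $\varepsilon=1$ and round the $u_j$ down, so that $z$ solves~\eqref{sys}. Put $\Omega=n(R+1)$, and let $a$ be obtained from $z$ by substituting $\Omega$ for $\omega$. Run the algorithm of Theorem~\ref{th-search} with range $n\Omega$.

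Consider a query $x$. The residues modulo $\Omega$ of its finite entries leave a cyclic gap of length at least $R+1$. So we can find an integer $c$ such that $x_s+c=\alpha'_s\Omega+u'_s$, with $\alpha'_s\in\Z$ and $0\le u'_s<\Omega-R$, for all $s\in\supp x$. Submit to the oracle the vector $\hat x$ with the same support and with entries $\alpha'_s\omega+u'_s$.

The numbers $u_s-u'_s$ differ from one another by less than $\Omega$. Hence, on the common support, the $z_s-\hat x_s$ are ordered in the same way as the $a_s-x_s$. Property~\eqref{e-cut} holds in $\Tw$, with the same proof, so $a$ is admissible. The accepted vector $\hat x$ therefore has the required support, by Theorems~\ref{th-search} and~\ref{thA}.
\end{proof}

\begin{remark}
The algorithm also decides tropical linear dependence~\cite[Problem~1.3]{AGG} for a matrix $M$ with any number of rows, whose finite entries are integers of absolute value at most $C$. A dependence is a solution, not identically $-\infty$, of the inequalities $M_{ij}+x_j\le\max_{s\ne j}(M_{is}+x_s)$. A separation oracle only has to exhibit one row of $M$ in which the maximum is finite and attained once.
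\end{remark}

\begin{remark}
Already for $n=2$ and the rows $x_1\le c+x_2$ and $c+x_2\le x_1$, finding a solution from the columns named by the oracle amounts to locating $c\in\{0,\dots,C\}$ by comparisons. The same is true if rows are returned, once all weaker rows of these two shapes are added to the system. So the factor $\log(2C)$ in Theorem~\ref{thB} is necessary. Whether $n^{O(\log n)}$ can be replaced by a polynomial is not settled here.
\end{remark}

\end{document}
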